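\documentclass[10pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title{Optimal Common Randomness Generation\\ on Hypergraphs by Polynomial Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Han, Tatwawadi, Kurri, Zhou, Prabhakaran and Weissman considered $n$ players who share coins along the hyperedges of a $k$-uniform hypergraph. Their main theorem states that an explicit non-interactive strategy generates common randomness at the optimal communication rate $(n-k)/(n-1)$ on every path-connected cycle-free cluster of topologically connected components. We give a short, self-contained proof. Each shared random symbol is encoded as a polynomial of degree at most $n-k$, and each player decodes by interpolating from $n-k$ public values and one value of her own. This modifies the original strategy, and some modification is needed: we exhibit a hypergraph on eight vertices on which the original strategy cannot be decoded.
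\end{abstract}

\section{Introduction}
Players who share randomness only within small groups can turn it into randomness known to everyone by talking in public. The question is how little they need to say. As an example, name three players by distinct elements $a,b,c$ of a finite field, and let $c$ share a random symbol $R$ with $a$ and an independent symbol $R'$ with $b$. Consider the line
\[
Q(z)=R\,(z-b)+R'\,(z-a).
\]
Player $a$ knows $Q(a)$ and player $b$ knows $Q(b)$. Once $c$ announces $Q(c)$, each of them has two points of the line and recovers both $R$ and $R'$. One public symbol has thus produced two common symbols. We show that this argument extends to all the hypergraphs in the main theorem of Han et al.~\cite{Han}.

Their model is the following. The players are the $n\ge2$ vertices of a hypergraph $G=(V,E)$, which is \emph{$k$-uniform} if all its hyperedges have size $k$. Each hyperedge carries an independent fair coin, which may be tossed any number of times and is seen by the players in that hyperedge. In the \emph{simultaneous message passing} (SMP) protocol, every player writes a function of her own observations on a public blackboard. From the blackboard $M$ and her observations, every player must then output the same random variable $X$. The \emph{communication rate} is the ratio of entropies $H(M)/H(X)$.

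\subsection{Related works}
The problem is close to secret key agreement and communication for omniscience, studied by Csisz\'ar and Narayan~\cite{CN}. Nitinawarat and Narayan~\cite{NN} treated graphs using linear codes and spanning trees. Mukherjee, Kashyap and Sankarasubramaniam~\cite{MKS} studied sources of type $\mathcal S$, for which the rate $(n-k)/(n-1)$ is attained asymptotically. More recently, Mukherjee, Chatterjee and Sethi~\cite{MCS} gave a short decoding argument for the hypergraph of all $k$-sets through one vertex. They also handled complete hypergraphs and some $3$-uniform families. For general minimal topologically connected hypergraphs they appeal to~\cite{Han}.

The closest work is therefore~\cite{Han} itself, and we keep its outline. From it we take the reduction to a hypertree (a mod $2$ version of Kalai's notion~\cite{Kalai}), the choice of which coins enter each message, the count of the messages, and the idea of linking two components through their shared player. What is new is the encoding by polynomials and the resulting proof of decodability, which is the hard step. In \cite[Appendix~C]{Han} that step passes from one linear system to an intersection of orthogonal complements, and then to the rank of a second, larger system with added boundary conditions. Here it is a single interpolation.

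Encoding by polynomial evaluation is due to Reed and Solomon~\cite{RS}. Codewords with prescribed zeros, and MDS codes in general, have been used for cooperative data exchange by Dau, Song and Yuen~\cite{DSY} and by Li and Gastpar~\cite{LG}, among others. In those works the coordinates of the code are the packets, whereas ours are the players. Our proofs use no result from any of these papers.

\section{Main Results}
We prove the following statement, which is \cite[Theorem~2]{Han}.

\begin{theorem}\label{thm.main}
Let $1\le k\le n$, and let the $k$-uniform hypergraph $G$ on $n$ vertices be a path-connected cycle-free cluster of topologically connected components (Definitions~\ref{def.top} and~\ref{def.cluster}). There is an explicit SMP strategy in which all players output the same $X\sim\mathsf{Unif}(\{0,1\}^m)$, for some $m\ge1$, and
\[
\frac{H(M)}{H(X)}=\frac{n-k}{n-1}.
\]
\end{theorem}

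This rate is optimal by \cite[Theorem~1 and Corollary~2]{Han}, although we do not need that fact. For $k=1$, a player holding a coin publishes one toss, which gives rate $1$. We assume $k\ge2$ from now on.

\begin{remark}
One symbol of our strategy consists of $\lceil\log_2 n\rceil$ coin tosses, where the strategy of~\cite{Han} uses a single toss. The strategy is still non-asymptotic and error-free, and it attains the rate exactly. The single-toss strategy cannot serve to prove Theorem~\ref{thm.main}, because it is not always decodable (Theorem~\ref{thm.counter}).
\end{remark}

\subsection{Organization}
Section~\ref{sec.top} treats one topologically connected component, and Section~\ref{sec.cluster} joins the components and deduces Theorem~\ref{thm.main}. The supporting proofs are in Appendices~\ref{app.decode}--\ref{app.lemmas}. Appendix~\ref{app.counter} contains the counterexample, on which nothing else depends.

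\subsection{Notations}
Let $\FF$ be the field with $2^{\lceil\log_2 n\rceil}$ elements, and identify $V$ with a subset of $\FF$. A \emph{symbol} is an element of $\FF$, also viewed as a string of $\lceil\log_2 n\rceil$ bits. The number of symbols in a vector $X$ is $|X|$. Entropy is measured in symbols, which does not affect rates. A \emph{$j$-set} is a subset of $V$ of size $j$.

\section{Achievability: Topological Connectivity}\label{sec.top}

\subsection{Topological connectivity}
The \emph{boundary} $\partial f$ of a $j$-set $f$ is the vector over $\FF_2$, indexed by the $(j-1)$-sets $t$, that has a $1$ exactly where $t\subseteq f$.

\begin{definition}\label{def.top}
A $k$-uniform hypergraph $(V,E)$ with $|V|\ge k$ is \emph{topologically $k$-connected} if the boundary of every $k$-set lies in the span of $\{\partial e:e\in E\}$.
\end{definition}

This restates \cite[Definition~1]{Han}. A ``generation step'' there adds a $k$-set whose boundary is a sum of boundaries of current hyperedges. Such steps preserve the span, so they lead to the complete hypergraph exactly under the condition above. We need one standard fact, which also appears in~\cite{Han} and is proved in Appendix~\ref{app.lemmas}.

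\begin{lemma}\label{lem.star}
Let $u\in U\subseteq V$ and $1\le j\le|U|$. Among the boundaries of the $j$-subsets of $U$, those of the $\binom{|U|-1}{j-1}$ subsets containing $u$ form a basis for the span of all.
\end{lemma}

\subsection{Achievability scheme}
Let $G$ be topologically $k$-connected, and put
\[
N=\binom{n-1}{k-1},\qquad d=\binom{n-2}{k-2},\qquad\text{so that}\quad (k-1)N=(n-1)d .
\]
Choose $T\subseteq E$ whose boundaries form a basis for the span of the boundaries of all $k$-sets. Then $|T|=N$ by Lemma~\ref{lem.star}.

For a player $v$, let $T_v=\{e\in T:v\in e\}$, and let $\partial_vf$ be the restriction of $\partial f$ to the coordinates $t\ni v$. This vector is zero if $v\notin f$, and is a copy of $\partial(f\setminus\{v\})$ otherwise. By Lemma~\ref{lem.star} with $U=V\setminus\{v\}$ and $j=k-1$, the vectors $\partial_v f$ span a space $B_v$ of dimension $d$. Restriction is linear, so the $\partial_ve$ with $e\in T_v$ already span $B_v$. Choose $S_v\subseteq T_v$ of size $d$ such that $\{\partial_ve:e\in S_v\}$ is a basis of $B_v$. Both $T$ and $S_v$ can be found by Gaussian elimination, and any choice works.

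\begin{definition}[Polynomial strategy]\label{def.strategy}
Each $e\in T$ draws a uniform symbol $R_e$ from its coin. Set $X=(R_e)_{e\in T}$ and
\[
Q_e(z)=R_e\prod_{w\in V\setminus e}(z-w).
\]
Let $\ell_v:B_v\to\FF$ be the $\FF_2$-linear map with $\ell_v(\partial_ve)=Q_e(v)$ for $e\in S_v$. It is determined by the $d$ symbols $Y_v=(R_e)_{e\in S_v}$, which $v$ observes. Player $v$ writes the symbols
\[
Q_e(v)-\ell_v(\partial_ve),\qquad e\in T_v\setminus S_v .
\]
\end{definition}

Each player uses only her own coins, so this is an SMP strategy. The number of symbols on the blackboard is
\begin{equation}\label{eq.length}
|M|=\sum_{v\in V}(|T_v|-d)=kN-nd=N-d .
\end{equation}
The next theorem, proved in Appendix~\ref{app.decode}, shows that everyone can decode.

\begin{theorem}\label{thm.decode}
For every player $u$, the vector $X$ can be computed from $M$ and $Y_u$.
\end{theorem}

\section{Generalization: Clusters of Connected Components}\label{sec.cluster}

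\subsection{Path connectivity}
A \emph{path} in a hypergraph is a sequence $v_0,A_1,v_1,\dots,A_r,v_r$ of distinct vertices and distinct hyperedges with $v_{i-1},v_i\in A_i$ for all $i$. A \emph{cycle} is defined in the same way, except that $r\ge2$ and $v_r=v_0$. A hypergraph is \emph{path-connected} if every two vertices are joined by a path.

\begin{definition}[{\cite[Definition~6]{Han}}]\label{def.cluster}
A $k$-uniform hypergraph $G=(V,E)$ is a \emph{path-connected cycle-free cluster of topologically connected components} $A_1,\dots,A_s\subseteq V$ if the hypergraph $(V,\{A_1,\dots,A_s\})$ is path-connected and has no cycle, and the restriction of $G$ to each $A_i$ is topologically $k$-connected.\footnote{In particular $|A_i|\ge k$. This is implicit in~\cite{Han}, since otherwise a hypergraph with no hyperedges could qualify.}
\end{definition}

Such a cluster can be assembled one component at a time (see Appendix~\ref{app.lemmas}).

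\begin{lemma}\label{lem.order}
The components cover $V$, and they can be ordered so that each one after the first meets the union of its predecessors in exactly one vertex.
\end{lemma}

\subsection{Achievability scheme}
We record the property of the polynomial strategy that survives this assembly.

\begin{definition}\label{def.tight}
Consider an SMP strategy for a set $A$ of players, and let $X$ list the independent uniform symbols that it draws. The strategy is \emph{tight with key length $d\ge1$} if
\[
|X|=d\cdot\frac{|A|-1}{k-1},\qquad |M|=|X|-d,
\]
and each $v\in A$ observes a \emph{key} $Y_v$, consisting of $d$ symbols of $X$, such that $(M,Y_v)$ determines $X$.
\end{definition}

\begin{theorem}\label{thm.glue}
If $A\cap A'=\{v\}$, then tight strategies for $A$ and for $A'$ combine explicitly into a tight strategy for $A\cup A'$.
\end{theorem}

The only new message is the sum of the two keys of $v$; see Appendix~\ref{app.glue}.

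\begin{proof}[Proof of Theorem~\ref{thm.main}]
Use Definition~\ref{def.strategy} on each component, with $A_i$ in place of $V$ and the same field $\FF$. These strategies are tight by \eqref{eq.length} and Theorem~\ref{thm.decode}. Lemma~\ref{lem.order} and Theorem~\ref{thm.glue} combine them into a tight strategy for $V$, with some key length $d$. Every player outputs $X$, which is a uniform bit string. Since $(M,Y_v)$ determines $X$,
\[
|X|=H(X)\le H(M)+d\le|M|+d=|X| .
\]
Hence $H(M)/H(X)=1-d/|X|=1-\frac{k-1}{n-1}=\frac{n-k}{n-1}$.
\end{proof}

\subsection{Further discussions on the unweighted strategy}
The strategy of \cite[Definition~3]{Han} is obtained from Definition~\ref{def.strategy} by letting $R_e$ be a single bit and replacing $Q_e(v)$ by $R_e$ for $v\in e$. We call it the \emph{unweighted strategy}. Its decodability is asserted in \cite[Theorem~3]{Han}, but this does not hold in general.

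\begin{theorem}\label{thm.counter}
There is a minimal topologically $3$-connected hypergraph on $8$ vertices on which no player can decode $X$ under the unweighted strategy, however the sets $S_v$ are chosen.
\end{theorem}

The gap is in the last step of \cite[Appendix~C]{Han}, where an $\FF_2^k$-valued identity is extended by linearity from the hyperedges $e$ to all $k$-sets. The coordinate that a player occupies in that identity depends on $e$, so the identity need not be linear in $\partial e$. In our strategy each player has one fixed evaluation point, and the extension is valid. Our strategy is also $\FF_2$-linear, so it can replace the unweighted one in the application to perfect secret keys mentioned in the conclusion of~\cite{MCS}.

\appendices

\section{Proof of Theorem~\ref{thm.decode}}\label{app.decode}
Extend the assignment $\partial e\mapsto Q_e$, $e\in T$, by $\FF_2$-linearity, and let $Q_f$ be the image of $\partial f$ for an arbitrary $k$-set $f$. Every $Q_f$ is a polynomial of degree at most $n-k$.

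For every player $v$ and every $k$-set $f$, the blackboard determines
\begin{equation}\label{eq.public}
Q_f(v)-\ell_v(\partial_vf).
\end{equation}
Indeed, this quantity is linear in $\partial f$, so it suffices to consider $f\in T$. If $f\notin T_v$, both terms vanish. If $f\in S_v$, they cancel. Otherwise $v$ has written their difference.

Now let $f\ni u$. For each of the $n-k$ players $v\notin f$ we have $\partial_vf=0$, so \eqref{eq.public} equals $Q_f(v)$. Since $Y_u$ determines $\ell_u$, taking $v=u$ also yields $Q_f(u)$. These $n-k+1$ values determine $Q_f$ by interpolation. By Lemma~\ref{lem.star}, each $Q_e$ with $e\in T$ is a fixed sum of such polynomials $Q_f$, and $R_e$ is its coefficient of $z^{n-k}$. \qed

\section{Proof of Theorem~\ref{thm.glue}}\label{app.glue}
Repeating a tight strategy $r$ times with fresh tosses gives a tight strategy with $r$ times the key length. We may therefore assume that both strategies have the same key length $d$. Run both with fresh tosses, using primes for the second, and let $v$ also write $Y_v+Y_v'$. All players keep their keys, with $v$ keeping $Y_v$. The number of symbols drawn is
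\[
|X|+|X'|=d\cdot\frac{|A|+|A'|-2}{k-1}=d\cdot\frac{|A\cup A'|-1}{k-1},
\]
and the number written is $|M|+|M'|+d=|X|+|X'|-d$. Given the blackboard, the key of a player in $A$ determines in turn $X$, $Y_v$, $Y_v'$ and $X'$. The same holds with the two sides exchanged. \qed

\section{Proofs of the Lemmas}\label{app.lemmas}

\subsection{Proof of Lemma~\ref{lem.star}}
If $u\in f$, then $f$ is the only $j$-set through $u$ that contains $f\setminus\{u\}$. This gives linear independence. If $u\notin f$, the boundaries of the $j$-subsets of $f\cup\{u\}$ sum to zero, because each $(j-1)$-subset lies in exactly two of them. All of these $j$-subsets except $f$ contain $u$, so $\partial f$ is in the required span. \qed

\subsection{Proof of Lemma~\ref{lem.order}}
Each vertex is joined by a path to another vertex, so it lies in a component. Start with any component, and suppose that those chosen so far form a path-connected hypergraph on their union $U$. If any components remain, one of them, say $A$, meets $U$, since otherwise no path could lead from $U$ to them. If $A$ contained two vertices of $U$, a path between these through the chosen components would form a cycle with $A$. So $|A\cap U|=1$. Choose $A$ next; this preserves path connectivity. \qed

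\section{Proof of Theorem~\ref{thm.counter}}\label{app.counter}
On the vertices $1,\dots,8$, let $D$ consist of the $17$ triples
\begin{gather*}
568,\ 567,\ 267,\ 127,\ 147,\ 124,\ 234,\ 347,\ 357,\\
135,\ 125,\ 258,\ 238,\ 138,\ 168,\ 136,\ 236,
\end{gather*}
and let $E=D\cup\{145,146,148,178\}$. The set $D$ is an eight-vertex triangulation of Zeeman's dunce hat~\cite{Zeeman,BL}, though we use only the list itself.

We first check that the $21$ boundaries are linearly independent. Suppose that the boundaries of some subset of $E$ sum to zero. Each of the pairs $45,46,48,78$ lies in only one triple of $E$, so the subset is contained in $D$. Any two consecutive triples in the list share a pair that lies in no other triple of $D$, so the subset is empty or all of $D$. It is not $D$, because the pair $12$ lies in three triples of $D$. Since $21=\binom72$, Lemma~\ref{lem.star} shows that the boundaries form a basis. Thus the hypergraph is minimal topologically $3$-connected, $T=E$, and $X$ consists of $21$ independent bits.

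Let $G_v$ be the graph on the other seven vertices with edges $e\setminus\{v\}$, $e\in T_v$. The set $S_v$ is a spanning tree of $G_v$. In the unweighted strategy, $v$ writes the sum of the bits $R_e$ along each fundamental cycle of this tree, for a total of $N-d=21-6=15$ bits. Fundamental cycles form a basis of the cycle space. Hence, in each row below, the sum of the bits of the listed triples is the sum of a nonempty set of bits written by $v$.
\[
\begin{array}{c|l|l}
v&\text{cycles in }G_v&\text{triples}\\ \hline
1&(2,4,7),\ (3,6,8)&124,\ 147,\ 127,\ 136,\ 168,\ 138\\
2&(1,5,8,3,6,7)&125,\ 258,\ 238,\ 236,\ 267,\ 127\\
3&(1,5,7,4,2,8)&135,\ 357,\ 347,\ 234,\ 238,\ 138\\
4&(1,2,3,7)&124,\ 234,\ 347,\ 147\\
5&(1,3,7,6,8,2)&135,\ 357,\ 567,\ 568,\ 258,\ 125\\
6&(1,3,2,7,5,8)&136,\ 236,\ 267,\ 567,\ 568,\ 168
\end{array}
\]
Every triple of $D$ occurs exactly twice in the table. The $15$ written bits therefore satisfy a nontrivial linear relation, and carry at most $14$ bits of entropy. Everything that a player $u$ sees is determined by these bits and the $6$ bits of $Y_u$. She thus has at most $20$ bits of information and cannot determine $X$. \qed

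\end{document}
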